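\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title{How Many Newton Steps Does Unlearning Need\\ in High Dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To remove $m$ of the $n$ training observations from a fitted regression model, one usually takes a few Newton steps on the remaining data and hides the residual error with noise. When the dimension is proportional to $n$, the known guarantees for deleting a batch in this way require $m=o(n^{1/3})$. We determine how many steps are needed and how large the batch can be. For ridge logistic regression with Gaussian covariates we prove that (a) for a fixed batch, the error after $t$ steps is $\sqrt n\,(m/n)^{2^{t-1}}$ up to logarithms, so that exactly $\lfloor\log_2\{1/(1-\alpha)\}\rfloor+1$ steps are needed to delete $n^\alpha$ observations under Gaussian noise, for every $\alpha<1$; (b) a fixed number of steps handles all batches simultaneously if and only if $m=o(\sqrt{n/\log n})$, and then one step is enough; (c) in overparametrized models with a small penalty, some batch of size $O(\sqrt{n/\log n})$ prevents the iteration from ever converging. The upper bounds hold for general smooth convex losses, and the upper bound in (a) allows each deletion request to depend on the requester's own record.
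\end{abstract}

\section{Introduction}
Newton's method has long been used to approximate the effect of dropping observations from a fit. It appears in regression diagnostics \cite{p81}, approximate cross-validation \cite{rm20} and data attribution \cite{k19,rh26}. In machine unlearning \cite{g20,s21}, the approximation must be so accurate that a small amount of noise makes it indistinguishable from retraining. The procedure is as follows.

\medskip
{\it Perturbed Newton Unlearning Algorithm}
\begin{itemize}
\item[I.] Minimize a regularized empirical risk over all $n$ observations;
\item[II.] Receive a set $M$ of at most $m$ observations to be deleted;
\item[III.] Starting from the fit in step I, take $t$ Newton steps on the risk of the retained observations;
\item[IV.] Add Gaussian or Laplace noise, and release the result.
\end{itemize}

Zou et al.\ \cite{z25} asked how large $t$ must be when the dimension $p$ is proportional to $n$. For $m=o(n^{1/3})$ they bounded the error of step III, uniformly in $M$, by $(m^3/n)^{2^{t-2}}$ up to logarithms, and deduced a sufficient number of steps for Laplace noise. Pandey et al.\ \cite{p26} showed that one step with Gaussian noise is enough for $m$ up to $n^{1/4}$, again up to logarithms. Shang et al.\ \cite{s26} allow linearly many deletions, but process them one at a time, with one to three Newton steps for each. Rubinstein and Hopkins \cite{rh26} found matching bounds for one step in logistic regression when $m,p\ll\sqrt n$. These results leave open the true error of $t$ steps when $p\asymp n$, and whether large batches can be deleted in a bounded number of steps.

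This paper answers both questions. We find that (a) if the individuals decide independently whether to request deletion, the iteration converges quadratically for $m$ up to order $n/\log n$, with error $\sqrt n(m/n)^{2^{t-1}}$ up to logarithms; (b) if $M$ is arbitrary, the error has the additional term $(m^2\log n/n)^{2^{t-1}}$, and quadratic convergence holds for $m$ up to order $\sqrt{n/\log n}$; (c) both terms are attained in logistic regression, where the iteration can fail to converge at all beyond the second threshold. The exact number of steps follows for both kinds of noise; see Table 1. The harmful batches are simple. They consist of training points that are unusually well aligned with one retained point. Unlike the attacks in \cite{h24}, they involve no altered records.

The main difficulty is that the starting point lies at Euclidean distance of order $\sqrt m$ from the target, far outside the region covered by the classical theory of Newton's method. We show that the iteration is quadratically convergent for a different measure of error, which includes the sensitivity of the error to each retained observation. Leave-one-out arguments were developed for high-dimensional regression in \cite{e13} and for iterative algorithms in \cite{zb18,m20}. Bounds on a single Newton step through the fitted values appear in \cite{rm20,z25}. The passage from the stochastic order of a $t$-step error to an iteration count is standard for parameters of fixed dimension \cite{r88,c10}.

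Our results have two limitations. The upper and lower bounds on the first error term differ by a logarithmic factor, although this does not affect the step counts or the threshold $\sqrt{n/\log n}$. Also, the negative results concern the undamped iteration in step III. Regularized variants of Newton's method converge from every starting point \cite{dk26}.

Section~\ref{sec:pre} gives the notation and conditions. Section~\ref{sec:ind} treats independent requests, and Section~\ref{sec:arb} treats arbitrary requests. Section~\ref{sec:num} derives the number of steps. The proofs are in the Appendix.

\section{Preliminary}\label{sec:pre}
The observations $(x_i,y_i)$, $i\in[n]=\{1,\ldots,n\}$, are independent, with $x_i\in\R^p$. Write $\ell_i(z)=\ell(y_i,z)$ for the loss. For $S\subset[n]$, let $X_S$ be the matrix with rows $x_i^\top$, $i\in S$, and put $X=X_{[n]}$ and
\[
F_S(\beta)=\sum_{i\in S}\ell_i(x_i^\top\beta)+\sum_{k=1}^p\rho_k(\beta_k).
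\]
The losses are convex and $\rho_k''\geq\lambda$ for a fixed $\lambda>0$. Let $\beta_S$ be the minimizer of $F_S$ and $H_S(\beta)$ its Hessian, and abbreviate $H_S=H_S(\beta_S)$. The Newton map is $N_S(\beta)=\beta-H_S(\beta)^{-1}\nabla F_S(\beta)$. With $S=[n]\setminus M$, the error of step III and its worst case are
\[
e_t(M)=N_S^t(\beta_{[n]})-\beta_S,\qquad \cE_t(m)=\max_{|M|\leq m}\|e_t(M)\|.
\]
More generally, $e_t(S,\xi)$ denotes the error $N_S^t(\beta)-\beta_S$ when the starting point $\beta$ solves $\nabla F_S(\beta)=\xi$. Thus
\begin{equation}\label{xi}
e_t(M)=e_t(S,\xi_M),\qquad \xi_M=-\sum_{i\in M}\ell_i'(x_i^\top\beta_{[n]})\,x_i.
\end{equation}

We use the following conditions, in which $K\geq1$ is fixed.
\begin{enumerate}
\item[D.] [Design] $p\leq Kn$, and $E\exp(a^\top x_i)\leq\exp(K\|a\|^2/n)$ for all $a\in\R^p$ and all $i$.
\item[R.] [Ridge] $\rho_k(s)=\lambda s^2/2$, and the first four derivatives of $\ell(y,\cdot)$ exist and are bounded by $K$.
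\item[L.] [Logistic Model] $n/K\leq p\leq Kn$, $x_i\sim N(0,I/n)$, $y_i\in\{-1,1\}$, and $P(y_i=1|x_i)=\{1+\exp(-x_i^\top\beta^*)\}^{-1}$ with $\|\beta^*\|^2\leq Kn$. The loss is $\ell(y,z)=\log(1+e^{-yz})$ and $\rho_k(s)=\lambda s^2/2$.
\end{enumerate}
The scaling is that of \cite{z25,p26}. Condition L implies D and R, and is needed only for lower bounds. Conditions D and R place no restriction on the law of $y_i$ given $x_i$.

Three quantities occur throughout:
\[
\eta=\sqrt{\frac{\log n}{n}},\qquad \delta=\sqrt m\,\eta,\qquad \tau=m\eta.
\]
A statement holds {\it with overwhelming probability} (w.o.p.) if, for every fixed $D$, it holds with probability $1-O(n^{-D})$. The positive constants $c$ and $C$ may depend on $K,\lambda,D$ and may change between occurrences. They do not depend on $t$ unless $t$ is declared fixed. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\circ$ is the entrywise product, and $O(\cdot)$ for a vector refers to its Euclidean norm.

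\section{Deletion under Independent Requests}\label{sec:ind}
We say that $M$ is formed by {\it independent requests} if $M=\{i:\omega_i=1\}$, where $\omega_i\in\{0,1\}$ and the triples $(x_i,y_i,\omega_i)$ are independent over $i$. The request $\omega_i$ may depend on $(x_i,y_i)$ in any way. Deterministic sets are a special case.

The next lemma is the basis of our analysis. It allows a starting point at distance of order $\sqrt{n/\log n}$ from the target, provided that its gradient $\xi$ depends little on each retained observation.

\begin{lemma}\label{key}
Assume Conditions D and R. Let $M$ be formed by independent requests, and let $S=[n]\setminus M$. Let $\xi,\xi^{(1)},\ldots,\xi^{(n)}$ be random vectors such that each $x_j$ is independent of $(\xi^{(j)},(x_i,y_i,\omega_i)_{i\neq j})$. Then w.o.p.\ the following holds. If $\|\xi\|\leq B$, $\max_{j\in S}\|\xi-\xi^{(j)}\|\leq B\eta$ and $B\eta\leq c$, then
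\[
\eta\|e_t(S,\xi)\|+\|X_Se_t(S,\xi)\|_\infty\leq(CB\eta)^{2^t}\qquad\mbox{for all }t\geq0.
\]
The constants and the probability bound do not depend on the choice of the vectors or of the requests.
\end{lemma}

The vector $\xi_M$ meets these requirements with $B=C\sqrt m$, which gives the first main result.

\begin{theorem}\label{indup}
Assume Conditions D and R. Let $M$ be formed by independent requests, let $S=[n]\setminus M$, and let $m\leq cn/\log n$. Then w.o.p.\ $|M|\leq m$ implies that, for all $t\geq0$,
\[
\|e_t(M)\|\leq\eta^{-1}(C\delta)^{2^t},\qquad \|X_Se_t(M)\|_\infty\leq(C\delta)^{2^t}.
\]
\end{theorem}

For fixed $t$, the first bound is $\sqrt n(m/n)^{2^{t-1}}$ times a power of $\log n$. Even at $m=cn/\log n$, any polynomially small error is reached after $\log_2\log n+O(1)$ steps. The powers of $m$ and $n$ cannot be improved.

\begin{theorem}\label{indlow}
Assume Condition L, and fix $t\geq1$. Let $M$ be deterministic, with $|M|=m\geq1$ and $m(\log n)^{2^t}=o(n)$. For every $\epsilon>0$ there is $c_\epsilon>0$ such that
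\[
\liminf_{n\to\infty}P\left(\|e_t(M)\|\geq c_\epsilon\sqrt n\,(m/n)^{2^{t-1}}\right)\geq1-\epsilon.
\]
\end{theorem}

For $t=1$ and covariates rescaled to unit variance, the error is of order $m/n$ up to logarithms. This agrees, in the ridge model with $p\asymp n$, with the rate $mp/n^2$ that \cite{rh26} proved for $m,p\ll\sqrt n$ and expected to persist beyond that range.

\medskip
{\it Example 1: Removal of a Subpopulation}

Suppose that every record in a given region of the $(x,y)$ space must be deleted, and that the region has probability $n^{\alpha-1}$, where $0<\alpha<1$. The deleted points may all share one label and one extreme covariate. The requests are nevertheless independent, and $|M|\leq 2n^\alpha$ w.o.p. For logistic or pseudo-Huber regression with a ridge penalty, Theorem~\ref{indup} shows that the error vanishes after one step if $\alpha<1/2$, after two if $\alpha<3/4$, and after three if $\alpha<7/8$.

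\section{Deletion under Arbitrary Requests}\label{sec:arb}
The certificates in \cite{z25,p26} must hold for all sets of size at most $m$, including sets chosen after seeing the whole sample. We first bound $\cE_t(m)$ from above and then construct sets that attain the bound.

\subsection{Uniform Error Bounds}
We begin with general losses and penalties.

\begin{theorem}\label{gen}
Assume Condition D, and let $\ell''(y,\cdot)$ and $\rho_k''$ be Lipschitz with a constant $\Lambda\geq1$, which may depend on $n$. Put $\Gamma=1\vee\max_i|\ell_i'(x_i^\top\beta_{[n]})|$. Then w.o.p.\ $\Lambda^2\Gamma^2\tau\leq c$ implies
\[
\cE_t(m)\leq(C\Lambda^2\Gamma^2\tau)^{2^{t-1}}\qquad\mbox{for all }t\geq1.
\]
\end{theorem}

\begin{remark}\label{poly}
The theorem extends to the losses considered in \cite{z25,p26}. Suppose that $\ell'$ and $\ell'''$ grow polynomially in $(y,z)$, that the $\rho_k$ are minimized at zero, and that $\max_i|y_i|$ and the Lipschitz constants of the $\rho_k''$ are at most polylogarithmic with probability tending to one. Then for some constant $A$, with probability tending to one, $\cE_t(m)\leq\{m^2(\log n)^A/n\}^{2^{t-2}}$ for all $t\geq1$, provided that $m^2(\log n)^A\leq n$. So $m^3/n$ can be replaced by $m^2/n$ in the earlier bounds.
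\end{remark}

For the ridge penalty and a Gaussian design, we obtain the correct order at every step.

\begin{theorem}\label{arbup}
Assume Condition R, $p\leq Kn$, and $x_i\sim N(0,\Sigma/n)$ with $\|\Sigma\|\leq K$. If $\tau\leq c$, then w.o.p.
\begin{equation}\label{two}
\cE_t(m)\leq\eta^{-1}(C\delta)^{2^t}+(C\tau)^{2^t}\qquad\mbox{for all }t\geq0.
\end{equation}
\end{theorem}

\subsection{The Barrier at $\sqrt{n/\log n}$}
The first term of (\ref{two}) is necessary, up to logarithms, by Theorem~\ref{indlow}. It comes from small changes in all the fitted values. The second term arises because a well-chosen set moves one fitted value by an amount of order $\tau$. That value then follows a scalar Newton iteration.

\begin{theorem}\label{arblow}
Assume Condition L.
\begin{itemize}
\item[(i)] For each fixed $t\geq1$ there is $c_t>0$ such that, if $m\to\infty$,
\[
P\left(\cE_t(m)\geq c_t(\tau\wedge1)^{2^t}\right)\to1.
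\]
\item[(ii)] Suppose that $p\geq(1+1/K)n$ and $\lambda\leq\lambda_0$, where $\lambda_0>0$ depends only on $K$. There is a constant $C_*$ with the following property. If $\tau\geq C_*$, then with probability tending to one there are a set $M$ with $|M|\leq m$ and an index $j\notin M$ such that
\[
|x_j^\top e_t(M)|\geq\frac1{10K\lambda}\qquad\mbox{for all }t\geq0.
\]
\end{itemize}
\end{theorem}

In the setting of (ii), the iteration therefore converges for every set of size $c\sqrt{n/\log n}$, and fails to converge for some set of size at most $C_*\sqrt{n/\log n}$.

\section{Number of Steps}\label{sec:num}
Step IV releases $\beta_S+e_t(M)+\zeta$, whereas retraining would release $\beta_S+\zeta$. The noise $\zeta$ is either $N(0,\sigma^2I)$ or Laplace, with density proportional to $\exp(-\|\zeta\|/\sigma)$. Fix $\varepsilon>0$. The Gaussian certificate of \cite{p26} requires that, given the data, the two releases be at least as hard to distinguish as $N(0,1)$ and $N(\varepsilon,1)$. The Laplace certificate of \cite{z25} requires that their log-density ratio be bounded by $\varepsilon$. In both cases the requirement is
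\begin{equation}\label{cert}
\|e_t(M)\|\leq\varepsilon\sigma.
\end{equation}
Both papers measure accuracy by the generalization error divergence
\[
{\rm GED}(M)=E\left\{\left|\ell(y_0,x_0^\top(\beta_S+e_t(M)+\zeta))-\ell(y_0,x_0^\top\beta_S)\right|\;\Big|\;\mbox{data}\right\},
\]
where $(x_0,y_0)$ is a new observation. We say that $t$ steps {\it suffice} for a family of sets if, for some deterministic $\sigma=\sigma_n$, (\ref{cert}) holds on the whole family with probability tending to one and the largest GED over the family is $o_P(1)$. Let $t^*$ be the least such fixed $t\geq1$, with $t^*=\infty$ if there is none.

\begin{corollary}\label{count}
Assume Condition L. In (i) and (ii), let $m=\lceil n^\alpha\rceil$ with $0\leq\alpha<1$.
\begin{itemize}
\item[(i)] For one deterministic set of size $m$, we have $t^*=\lfloor\log_2\{1/(1-\alpha)\}\rfloor+1$ under Gaussian noise. Laplace noise needs exactly one more step.
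\item[(ii)] For all sets of size at most $m$ and Laplace noise, $t^*=\max(2,\lfloor\log_2\{1/(1-2\alpha)\}\rfloor+1)$ if $\alpha<1/2$, and $t^*=\infty$ otherwise.
\item[(iii)] For all sets of size at most $m$ and Gaussian noise, $t^*=1$ if $m=o(\sqrt{n/\log n})$, and $t^*=\infty$ otherwise.
\end{itemize}
\end{corollary}

\begin{center}
Table 1. {\it Newton Steps for Deleting $n^\alpha$ Observations in the Logistic Model}\\[0.1in]
\begin{tabular}{lcccccc}
\hline\hline
$\alpha$ & 0.1 & 0.2 & 0.3 & 0.4 & 0.6 & 0.9\\
\hline
All sets, Laplace: sufficient by \cite{z25} & 2 & 3 & 5 & -- & -- & --\\
All sets, Laplace: $t^*$ & 2 & 2 & 2 & 3 & $\infty$ & $\infty$\\
All sets, Gaussian: sufficient by \cite{p26} & 1 & 1 & -- & -- & -- & --\\
All sets, Gaussian: $t^*$ & 1 & 1 & 1 & 1 & $\infty$ & $\infty$\\
\hline
One set, Laplace: $t^*$ & 2 & 2 & 2 & 2 & 3 & 5\\
One set, Gaussian: $t^*$ & 1 & 1 & 1 & 1 & 2 & 4\\
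\hline
\end{tabular}\\[0.05in]
{\small A dash means that the cited result does not apply. The first row uses the condition\\ $t>1+\log_2\{(1+\alpha)/(1-3\alpha)\}$ from the arXiv version of \cite{z25}.}
\end{center}

\bigskip
\centerline{\Large\bf APPENDIX}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\subsection{Basic Inequalities}
Under Condition D, a net argument gives $\|X\|\leq C$ w.o.p.\ \cite[Chapter 4]{v18}. All deterministic estimates below are made on this event. If a family of at most $n^{Ck}$ random vectors is jointly independent of $x_j$, then the sub-Gaussian tail bound shows that w.o.p.
\begin{equation}\label{ind}
|x_j^\top a|\leq C\sqrt k\,\eta\|a\|\qquad\mbox{for every $a$ in the family}.
\end{equation}
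We also use three facts about a standard Gaussian vector $g$.
\begin{enumerate}
\item[G1.] If $P(g\in G)\geq1/2$, then $P({\rm dist}(g,G)>u)\leq e^{-u^2/2}$ \cite{b75}.
\item[G2.] $P\{|g^\top Ag-{\rm tr}A|>C_0(\|A\|_F\sqrt u+\|A\|u)\}\leq2e^{-u}$ \cite[Theorem 6.2.1]{v18}.
\item[G3.] If $Q$ is a nonzero polynomial of degree at most $k$, then $P(|Q(g)|\leq\epsilon E|Q(g)|)\leq C_0k\epsilon^{1/k}$ \cite{cw01}.
\end{enumerate}
Here $C_0$ is an absolute constant.

Now assume Condition R. Then $\lambda I\preceq H_S(\beta)\preceq CI$, and strong convexity gives
\begin{equation}\label{sc}
\lambda\|\beta-\bar\beta\|\leq\|\nabla F_S(\beta)-\nabla F_S(\bar\beta)\|,\qquad \|\beta_S-\beta_{\bar S}\|\leq C|S\triangle\bar S|^{1/2}.
\end{equation}
Taylor's theorem gives $\|\nabla F_S(\beta_S+v)-H_Sv\|\leq C\|X_Sv\|_4^2$. Taking $v=H_S^{-1}\xi$ and using (\ref{sc}), or taking $v=e_0(S,\xi)$, we obtain
\begin{equation}\label{lin}
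\|e_0(S,\xi)-H_S^{-1}\xi\|\leq C\min\left\{\|X_SH_S^{-1}\xi\|_4^2,\ \|X_Se_0(S,\xi)\|_4^2\right\}.
\end{equation}
We often combine this with $\|u\|_4^2\leq\|u\|_\infty\|u\|$. Define
\[
q_i(z,u)=\ell_i''(z+u)u-\ell_i'(z+u)+\ell_i'(z)=\int_0^us\,\ell_i'''(z+s)\,ds.
\]
Then $|q_i|\vee|\partial_zq_i|\leq Ku^2/2$ and $|\partial_uq_i|\leq K|u|$. With $z_i=x_i^\top\beta_S$, the errors $e_t=e_t(S,\xi)$ satisfy
\begin{equation}\label{newton}
H_S(\beta_S+e_t)\,e_{t+1}=\sum_{i\in S}q_i(z_i,x_i^\top e_t)\,x_i,\qquad \|e_{t+1}\|\leq C\|X_Se_t\|_\infty\|e_t\|.
\end{equation}

\subsection{Useful Lemmas}
\begin{lemma}\label{one}
Assume Conditions D and R, and let $S$ be the complement of a set formed by independent requests. Then w.o.p., for all $j\in S$ and $i\in[n]\setminus\{j\}$,
\[
|x_i^\top H_{S\setminus j}^{-1}x_j|\leq C\eta,\qquad |x_i^\top(\beta_S-\beta_{S\setminus j})|\leq C\eta.
\]
\end{lemma}
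{\sc Proof:} The set $S\setminus j$ and the vectors $H_{S\setminus j}^{-1}x_i$, $i\neq j$, are functions of the other triples. So the first bound follows from (\ref{ind}). For $j\in S$ we have $\nabla F_{S\setminus j}(\beta_S)=-\ell_j'(x_j^\top\beta_S)x_j$. By (\ref{lin}) and the first bound, $\beta_S-\beta_{S\setminus j}=-\ell_j'(x_j^\top\beta_S)H_{S\setminus j}^{-1}x_j+O(\eta)$. This gives the second bound. $\Box$

\begin{lemma}\label{comp}
Assume Condition R and $\|X\|\leq C$. Consider two runs $e_t=e_t(S,\xi)$ and $\bar e_t=e_t(\bar S,\bar\xi)$. Put $d_t=\|e_t-\bar e_t\|$ and $\bar u_t=X_{S\cup\bar S}\,\bar e_t$. Let $a_i=|x_i^\top(\beta_S-\beta_{\bar S})|$ for $i\in S\cap\bar S$ and $a_i=1$ for $i\in S\triangle\bar S$. Then
\begin{align}
d_0&\leq C(\|\xi-\bar\xi\|+\|a\circ\bar u_0\|),\label{d0}\\
d_{t+1}&\leq C\left\{d_t^2+d_t(\|\bar u_t\|_\infty+\|\bar u_{t+1}\|_\infty)+\|a\circ\bar u_t\circ\bar u_t\|+\|a\circ\bar u_{t+1}\|\right\}.\label{dt}
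\end{align}
In particular, if $\|\bar u_t\|_\infty\leq b^{2^t}$ for all $t$, and $\max(b,b\|a\|,\|\xi-\bar\xi\|)\leq\vartheta\leq1$, then
\begin{equation}\label{stab}
d_t\leq(C\vartheta)^{2^t}\qquad\mbox{for all }t\geq0.
\end{equation}
\end{lemma}
{\sc Proof:} Let $z_i=x_i^\top\beta_S$ and $\bar z_i=x_i^\top\beta_{\bar S}$. We have
\[
\nabla F_S(\beta_S+\bar e_0)-\bar\xi=\sum_{i\in S}\{\ell_i'(z_i+\bar u_{0i})-\ell_i'(z_i)\}x_i-\sum_{i\in\bar S}\{\ell_i'(\bar z_i+\bar u_{0i})-\ell_i'(\bar z_i)\}x_i.
\]
The total coefficient of $x_i$ is at most $Ka_i|\bar u_{0i}|$ in absolute value. So (\ref{sc}) gives (\ref{d0}).

Let $f_t=e_t-\bar e_t$ and $u_{ti}=x_i^\top e_t$. Subtracting the identities (\ref{newton}) for the two runs gives
\begin{equation}\label{diff}
H_S(\beta_S+e_t)f_{t+1}=\sum_iw_ix_i,
\end{equation}
where
\[
w_i=1_{i\in S}\{q_i(z_i,u_{ti})-\ell_i''(z_i+u_{ti})\bar u_{t+1,i}\}-1_{i\in\bar S}\{q_i(\bar z_i,\bar u_{ti})-\ell_i''(\bar z_i+\bar u_{ti})\bar u_{t+1,i}\}.
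\]
We use the derivative bounds on $q_i$ and $\ell_i''$ when $i\in S\cap\bar S$, and the bounds on their values when $i\in S\triangle\bar S$. In both cases
\begin{equation}\label{wi}
|w_i|\leq C\left\{(x_i^\top f_t)^2+|x_i^\top f_t|(|\bar u_{ti}|+|\bar u_{t+1,i}|)+a_i(\bar u_{ti}^2+|\bar u_{t+1,i}|)\right\}.
\end{equation}
This proves (\ref{dt}). For (\ref{stab}), note that $W_t=d_t+\vartheta^{2^t}$ satisfies $W_0\leq C\vartheta$ and $W_{t+1}\leq CW_t^2$. $\Box$

\medskip
Under Condition L, let $\theta^*$ be a fixed unit vector with $\beta^*\in\R\theta^*$. The component of $x_i$ orthogonal to $\theta^*$ is independent of $(x_i^\top\theta^*,y_i)$.

\begin{lemma}\label{logi}
Assume Condition L, and let $S$ be deterministic with $|S|\geq n/2$. With probability tending to one, $c\sqrt n\leq\|\beta_S\|\leq C\sqrt n$, and $c\leq|x_j^\top\beta_S|\leq C$ for at least $cn$ indices $j\in S$.
\end{lemma}
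{\sc Proof:} The Hessian bounds give $\|\beta_S\|\asymp\|\nabla F_S(0)\|=\|\sum_{i\in S}y_ix_i\|/2\leq C\sqrt n$. The component of this sum orthogonal to $\theta^*$ is $N(0,|S|I_{p-1}/n)$, which gives the lower bound. Let $z_j=x_j^\top\beta_S$. Stationarity gives $\lambda\|\beta_S\|^2=-\sum_j\ell_j'(z_j)z_j\leq\sum_j|z_j|$. Hence $\sum_j|z_j|\geq c'n$ for a constant $c'>0$, while $\sum_jz_j^2\leq C'n$. The terms with $|z_j|<c'/4$ or $|z_j|>4C'/c'$ contribute at most $c'n/2$ to the first sum. So at least $cn$ terms lie between these limits. $\Box$

\subsection{Proofs of Lemma~\ref{key} and Theorem~\ref{indup}}
Let $e_t=e_t(S,\xi)$ and $e_t^{(j)}=e_t(S\setminus j,\xi^{(j)})$. The latter is independent of $x_j$. By (\ref{ind}), w.o.p.
\begin{equation}\label{looind}
|x_j^\top e_t^{(j)}|\leq C\eta\|e_t^{(j)}\|\qquad\mbox{for all $j$ and all $t\leq n$}.
\end{equation}
Define
\[
V_t=\eta\|e_t\|+\max_{j\in S}\|e_t-e_t^{(j)}\|.
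\]
For $j\in S$ we have $\eta\|e_t^{(j)}\|\leq V_t$, so (\ref{looind}) gives $|x_j^\top e_t|\leq CV_t$. Therefore, for $t\leq n$,
\[
\|X_Se_t\|_\infty\vee\|X_Se_t^{(j)}\|_\infty\leq CV_t,\qquad \eta\|e_{t+1}\|\vee\eta\|e_{t+1}^{(j)}\|\leq CV_t^2,
\]
where the second bound follows from the first and (\ref{newton}).

Apply Lemma~\ref{comp} with $\bar e_t=e_t^{(j)}$. Here $a_j=1$, and $a_i\leq C\eta$ for $i\neq j$ by Lemma~\ref{one}. Together with (\ref{looind}), this gives $\|a\circ\bar u_t\|\leq C\eta\|e_t^{(j)}\|$ for $t\leq n$. Hence the last two terms of (\ref{dt}) are at most $CV_t^2$, and
\[
V_{t+1}\leq C(V_t^2+V_tV_{t+1}),\qquad t<n.
\]
By (\ref{sc}), $\|e_0\|\vee\|e_0^{(j)}\|\leq2B/\lambda$, so (\ref{d0}) gives $V_0\leq CB\eta$. If $B\eta$ is small, induction yields $CV_t\leq1/2$ and $V_{t+1}\leq2CV_t^2$. This proves the lemma for $t\leq n$. For $t>n$ we iterate $\|e_{t+1}\|\leq C\|e_t\|^2$ from $t=n$. The extra factor $C\eta^{-1}\leq2^{2^n}$ is absorbed by enlarging the constant. This proves Lemma~\ref{key}.

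For Theorem~\ref{indup}, take $\xi=\xi_M$ and $\xi^{(j)}=-\sum_{i\in M\setminus j}\ell_i'(x_i^\top\beta_{[n]\setminus j})x_i$. If $|M|\leq m$, then $\|\xi\|\leq C\sqrt m$. Lemma~\ref{one}, applied to the full sample, gives $\|\xi-\xi^{(j)}\|\leq C\sqrt m\,\eta$ for $j\in S$. So Lemma~\ref{key} applies with $B=C\sqrt m$. $\Box$

\subsection{Proof of Theorem~\ref{indlow}}
Constants may depend on $t$, and all bounds hold with probability tending to one. Let $S=[n]\setminus M$, $H=H_S$, $z_i=x_i^\top\beta_S$, $w_i=\ell_i'''(z_i)/2$ and $d=2^t$. Define
\[
T_0(\xi)=H^{-1}\xi,\qquad T_{k+1}(\xi)=H^{-1}\sum_{i\in S}w_i\{x_i^\top T_k(\xi)\}^2x_i.
\]
The map $T_k$ is a homogeneous polynomial of degree $2^k$ that depends only on the retained data. We approximate $e_t(M)$ by the value of $T_t$ at a Gaussian vector, and then bound this value from below.

{\it Step 1: The vector $\xi_M$ is nearly Gaussian.} Write $e_k=e_k(M)$ and $\xi_M=X_M^\top r$, where $r_i=-\ell_i'(z_i+x_i^\top e_0)$. Theorem~\ref{indup} and (\ref{lin}) give $e_0=H^{-1}X_M^\top r+O(\tau)$. The matrix $X_M$ is independent of $H$. So G2 and a $1/4$-net of the unit sphere of $\R^M$ give $\|X_MH^{-1}X_M^\top-\kappa I\|\leq C\delta$, where $\kappa={\rm tr}(H^{-1})/n$. Hence $X_Me_0=\kappa r+O(\tau)$.

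Let $r_i^\circ$ be the root of the function $s\mapsto s+\ell_i'(z_i+\kappa s)$, whose derivative is at least one. Then $|r_i-r_i^\circ|\leq|x_i^\top e_0-\kappa r_i|$, and so $\|r-r^\circ\|\leq C\tau$. Put $s=\|r^\circ\|/\sqrt n\leq\sqrt{m/n}$. We have $|r_i^\circ|\geq(1+e^{|z_i|+\kappa})^{-1}$ and $m^{-1}\sum_{i\in M}z_i^2=O_P(1)$. It follows that
\begin{equation}\label{slow}
1/s=O_P(\sqrt{n/m}).
\end{equation}

Let $\Pi$ be the projection onto a plane that contains $\theta^*$ and $\beta_S$ and is determined by the retained data. Condition on the retained data and on $(\Pi x_i,y_i)_{i\in M}$. Then $r^\circ$ is fixed, and $(I-\Pi)X_M^\top r^\circ/s$ is $N(0,I-\Pi)$. Adding an independent $N(0,\Pi)$ vector produces $g\sim N(0,I)$, independent of the retained data. Since $\|\Pi x_i\|\leq C\eta$ for $i\in M$ and $\|\Pi g\|\leq\sqrt{\log n}$, we have $X_M^\top r^\circ=sg+O(\tau)$. Thus
\begin{equation}\label{start}
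\|e_0-T_0(sg)\|\leq C\tau=C\eta^{-1}\delta^2.
\end{equation}

{\it Step 2: Polynomial approximation.} By (\ref{newton}), $T_k(g)=\lim_{h\to0}h^{-2^k}e_k(S,hg)$. The joint law of $g$ and the retained data is the same as if $g$ were independent of the whole sample. So Lemma~\ref{key} applies with $\xi=\xi^{(j)}=hg$ and $B=Ch\sqrt n$. Let $h\to0$ along a sequence, use Fatou's lemma for the exceptional events, and rescale by $s$. This gives
\[
\|X_ST_k(sg)\|_\infty\leq C\delta^{2^k},\qquad k\leq t.
\]
Let $\Delta_k=\|e_k-T_k(sg)\|$. We have $|q_i(z_i,u)-w_iu^2|\leq C|u|^3$ and $\|H_S(\beta_S+e_k)-H\|\leq C\|X_Se_k\|_\infty$. So (\ref{newton}) and Theorem~\ref{indup} give
\[
\Delta_{k+1}\leq C\left(\delta^{2^k}\Delta_k+\eta^{-1}\delta^{3\cdot2^k}\right).
\]
Starting from (\ref{start}), we get $\Delta_k\leq C\eta^{-1}\delta^{2^k+1}$. Because $m(\log n)^d=o(n)$,
\begin{equation}\label{approx}
\|e_t-s^dT_t(g)\|\leq C\sqrt m\,\delta^d=o\left(\sqrt n(m/n)^{d/2}\right).
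\end{equation}

{\it Step 3: The values $T_t(x_j)$.} Let $j\in S$. Lemma~\ref{one} gives $\|H-H_{S\setminus j}-\ell_j''(z_j)x_jx_j^\top\|\leq C\eta$. By the Sherman--Morrison formula, $H^{-1}x_j=\gamma_jH_{S\setminus j}^{-1}x_j+O(\eta)$ with $0<\gamma_j\leq1$. Thus $P_{ij}=x_i^\top H^{-1}x_j$ satisfies $|P_{ij}|\leq C\eta$ for $i\neq j$. Also $\sum_iP_{ij}^2\leq C$, so $\sum_{i\neq j}P_{ij}^4\leq C\eta^2$. Induction on $k$ now gives
\[
T_k(x_j)=(w_jP_{jj}^2)^{2^k-1}H^{-1}x_j+O(\eta).
\]
All the $\|x_j\|$ are bounded below, and hence so are $P_{jj}$ and $\|H^{-1}x_j\|$. The third derivative of the logistic loss vanishes only at zero. By Lemma~\ref{logi}, $|w_j|\geq c$ for at least $cn$ indices. Therefore $\sum_{j\in S}\|T_t(x_j)\|^2\geq cn$.

{\it Step 4: Anti-concentration.} Write $T_t(\xi)=\mathcal T\xi^{\otimes d}$, where $\mathcal T$ is a linear map on symmetric tensors. The Gram matrix of the tensors $x_j^{\otimes d}$ has entries $(x_i^\top x_j)^d$. Since $d\geq2$, its absolute row sums are at most $\|X\|^{2d}\leq C$. Hence
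\[
cn\leq\sum_{j\in S}\|\mathcal Tx_j^{\otimes d}\|^2\leq C\|\mathcal T\|_F^2.
\]
The component of degree $d$ in the Hermite expansion of $T_t(g)$ has second moment $d!\|\mathcal T\|_F^2$. So $E_g\|T_t(g)\|^2\geq cn$. Applying G3 to $\|T_t(g)\|^2$, conditionally on the retained data, gives $1/\|T_t(g)\|=O_P(n^{-1/2})$. The theorem follows from this, (\ref{slow}) and (\ref{approx}). $\Box$

\subsection{Proofs of Theorem~\ref{gen} and Remark~\ref{poly}}
We may assume $\tau\leq1$. For $|M|\leq m$ and $S=[n]\setminus M$, let $A$ be the matrix obtained by stacking $X_S$ on $I_p$. The Lipschitz conditions give
\begin{equation}\label{tay}
\|\nabla F_S(\beta+v)-\nabla F_S(\beta)-H_S(\beta)v\|\leq C\Lambda\|Av\|_4^2.
\end{equation}
Let $A_J$ consist of $m$ rows of $A$. Condition on the retained data, and suppose that $\|A\|\leq C$. For unit vectors $u$ and $w$, the variable $u^\top A_JH_S^{-1}X_M^\top w$ is then sub-Gaussian with variance proxy $C/n$. There are at most $n^{Cm}$ choices of $M$, $J$ and points $u,w$ in $1/4$-nets. Hence w.o.p.
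\[
\|A_JH_S^{-1}X_M^\top\|\leq C\delta\qquad\mbox{for all $M$ and $J$}.
\]

Let $v=H_S^{-1}\xi_M$. Since $\xi_M=X_M^\top r$ with $\|r\|\leq\Gamma\sqrt m$, the $m$ largest entries of $Av$ in absolute value have Euclidean norm at most $C\Gamma\tau$. Each remaining entry is therefore at most $C\Gamma\tau/\sqrt m$. Also $\|Av\|\leq C\Gamma\sqrt m$. Thus $\|Av\|_4^4\leq C\Gamma^4(\tau^4+\tau^2)$, that is, $\|Av\|_4^2\leq C\Gamma^2\tau$.

By (\ref{tay}) and strong convexity, $\|e_0-v\|\leq C\Lambda\Gamma^2\tau$. If $\Lambda^2\Gamma^2\tau\leq1$, it follows that $\|Ae_0\|_4^2\leq C\Gamma^2\tau$. Applying (\ref{tay}) at $\beta=\beta_S+e_t$ with increment $-e_t$ gives $\|e_{t+1}\|\leq C\Lambda\|Ae_t\|_4^2$. Hence $\Lambda\|e_1\|\leq C\Lambda^2\Gamma^2\tau$ and $\Lambda\|e_{t+1}\|\leq C(\Lambda\|e_t\|)^2$. This proves the theorem.

In the setting of Remark~\ref{poly}, the following bounds hold with probability tending to one. Strong convexity gives $\|\beta_{[n]\setminus i}\|\leq\|\nabla F_{[n]\setminus i}(0)\|/\lambda\leq\sqrt n\,{\rm polylog}(n)$. So $x_i^\top\beta_{[n]\setminus i}$ is polylogarithmic by (\ref{ind}). Moreover $\|\beta_{[n]}-\beta_{[n]\setminus i}\|\leq C|\ell_i'(x_i^\top\beta_{[n]\setminus i})|$. Thus $|y_i|\vee|x_i^\top\beta_{[n]}|\leq R_n-1$ for all $i$, where $R_n$ is a deterministic power of $\log n$.

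Continue the loss quadratically outside $|z|\leq R_n$, and set it to zero for $|y|>R_n$. The modified problem has the same $\beta_{[n]}$, and the theorem applies to it with polylogarithmic $\Lambda$ and $\Gamma$. If the exponent in the remark is large enough, the proof above gives $\sup_{t\geq0}\|X_Se_t\|_\infty=o(1)$ uniformly in $M$. So the retained fitted values of the modified minimizer and iterates stay in $[-R_n,R_n]$. The modified minimizer and iterates therefore coincide with the original ones. $\Box$

\subsection{Proof of Theorem~\ref{arbup}}
Define
\begin{align*}
G&=\left\{\xi:\ \eta\|e_t([n],\xi)\|+\|Xe_t([n],\xi)\|_\infty\leq(C_1\delta)^{2^t}\mbox{ for all }t\right\},\\
G_S&=\left\{\xi:\ \|X_Se_t(S,\xi)\|_\infty\leq(C_2\tau)^{2^t},\ \|e_t(S,\xi)\|\leq\eta^{-1}(C_1\delta)^{2^t}+(C_2\tau)^{2^t}\mbox{ for all }t\right\}.
\end{align*}
The set $G_S$ depends only on the observations in $S$. Let $\nu_s=N(0,s\Sigma)$ for $s\in n^{-3}\mathbb Z\cap[0,K^2m/n]$. A vector $\xi\sim\nu_s$ independent of the data has $\|\xi\|\leq C\sqrt m$ w.o.p. By Lemma~\ref{key} with no deletions and $\xi^{(j)}=\xi$, it lies in $G$ w.o.p.\ if $C_1$ is large. Markov's inequality and a union bound over $s$ show that w.o.p.\ $\nu_s(G)\geq1/2$ for all these $s$.

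Let $|M|\leq m$, $S=[n]\setminus M$ and $\xi\in G$. Apply (\ref{stab}) with $\bar S=[n]$, $\bar\xi=\xi$ and $b=C_1\delta$. By (\ref{sc}), $\|a\|\leq C\sqrt m$, so we may take $\vartheta=C\tau$. This shows that $G\subset G_S$ if $C_2$ is large. Hence w.o.p.\ $\nu_s(G_S)\geq1/2$ for all $s$ and all $M$.

Now fix $M$ and $r\in(n^{-1}\mathbb Z\cap[-K,K])^M$. The vector $X_M^\top r$ is independent of $G_S$ and has law $\nu_s$ with $s=\|r\|^2/n$. By G1,
\[
P\left\{\nu_s(G_S)\geq1/2,\ {\rm dist}(X_M^\top r,G_S)>u\sqrt{Ks}\right\}\leq e^{-u^2/2}.
\]
There are at most $n^{Cm}$ pairs $(M,r)$. Taking $u^2$ to be a large multiple of $m\log n$, we find that w.o.p.\ ${\rm dist}(X_M^\top r,G_S)\leq C\tau$ for all of them.

Rounding the coefficients in (\ref{xi}) toward zero to multiples of $1/n$ changes $\xi_M$ by at most $C\sqrt m/n$. So for every $M$ there is $\bar\xi\in G_S$ with $\|\xi_M-\bar\xi\|\leq C\tau$. Apply (\ref{stab}) again, now with $\bar S=S$, $a=0$ and $b=C_2\tau$. It gives $\|e_t(M)-e_t(S,\bar\xi)\|\leq(C\tau)^{2^t}$, and (\ref{two}) follows from the definition of $G_S$. $\Box$

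\subsection{Proof of Theorem~\ref{arblow}}
Both conclusions persist when the family of admissible sets is enlarged. By decreasing $m$, we may assume that $\tau$ is at most a small constant in (i), and that $C_*/2\leq\tau\leq C_*$ in (ii). Then $m\to\infty$, $\tau=O(1)$ and $\delta=o(\tau)$. Put $R=1$ in (i) and $R=1/(10K\lambda)$ in (ii). All bounds below hold with probability tending to one.

{\it Step 1: Choice of the retained point.} Let $\Omega_j$ be the event $R+1\leq y_jx_j^\top\beta_{[n]\setminus j}\leq R+4$. Let $J$ be a set of indices of fixed size. Given the observations outside $J$, the events $R+2\leq y_jx_j^\top\beta_{[n]\setminus J}\leq R+3$, $j\in J$, are independent. By Lemma~\ref{logi}, $x_j^\top\beta_{[n]\setminus J}$ is conditionally normal with variance in $[c,C]$. Since $x_j^\top\beta^*$ has bounded variance, each of these events has conditional probability at least $c$. Also $x_j^\top(\beta_{[n]\setminus j}-\beta_{[n]\setminus J})=o_P(1)$ by (\ref{ind}) and (\ref{sc}). Thus $\liminf P(\cup_{j\in J}\Omega_j)\geq1-(1-c)^{|J|}$.

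By symmetry, and because $|J|$ is arbitrary, it suffices to prove the conclusions on $\Omega_n$, outside an event of vanishing probability. Write $x=y_nx_n$ and $\phi(z)=\log(1+e^{-z})$, so that the last observation has loss $\phi(x^\top\beta)$. Let $q$ be defined from $\phi$ as $q_i$ was from $\ell_i$.

{\it Step 2: The direction of its influence.} Let $v=H_{[n-1]}^{-1}x$ and $\kappa=x^\top v$. Then $\kappa\asymp\|v\|\asymp1$, and $\|X_{[n-1]}v\|_\infty\leq C\eta$ by Lemma~\ref{one}. For $M\subset[n-1]$ with $|M|\leq m$, put $\bar S=[n-1]\setminus M$ and $S=\bar S\cup\{n\}$. If $\|\beta-\beta_{[n-1]}\|\leq C\sqrt m$, then the vectors of Hessian weights of $H_{\bar S}(\beta)$ and $H_{[n-1]}$ differ by $O(\sqrt m)$ in norm. So $H_{\bar S}(\beta)v=x+O(\delta)$. It follows that
\begin{equation}\label{dir}
H_S(\beta)^{-1}x=\frac{v}{1+\kappa\phi''(x^\top\beta)}+O(\delta),\qquad \beta_S-\beta_{\bar S}=-\phi'(x^\top\beta_S)v+O(\delta).
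\end{equation}
For the second formula, use $\nabla F_{\bar S}(\beta_S)=-\phi'(x^\top\beta_S)x$ and average the Hessian between $\beta_{\bar S}$ and $\beta_S$.

{\it Step 3: The deletion sets.} Let $\theta$ be the unit vector along the component of $x$ orthogonal to $\theta^*$. Given $x$, each variable $\sqrt n\,y_i\theta^\top x_i$, $i<n$, is standard normal and independent of $(x_i^\perp,y_i)$, where $x_i^\perp=x_i-\theta\theta^\top x_i$. Let $h$ be the upper $m/(2n)$ quantile of $N(0,1)$, so that $h\geq c\sqrt{\log n}$. Define
\[
M^*=\{i<n:\sqrt n\,y_i\theta^\top x_i>h\},\qquad M_k=M^*\cap[k],\quad0\leq k<n.
\]
Then $m/4\leq|M^*|\leq m$. Let $\bar e_t=N_{\bar S}^t(\beta_{[n-1]})-\beta_{\bar S}$ be the error for deleting $M$ from the first $n-1$ observations. Given $x$, each $M_k$ is formed by independent requests. So the bounds of Theorem~\ref{indup} hold for $\bar e_t$, simultaneously for all $M=M_k$.

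The family of vectors $\bar e_t$, indexed by $t\leq n$ and by all subsets of $[n-1]$ of size at most $m$, is independent of $x$. By (\ref{ind}), $|x^\top\bar e_t|\leq C\delta\|\bar e_t\|$. For $M=M_k$ this is at most $\sqrt m(C\delta)^{2^t}$. The latter bound holds for $t>n$ as well, by the Cauchy--Schwarz inequality. Put $b=Cm^{1/4}\delta=o(\tau)$. For every $M=M_k$ we have shown that
\begin{equation}\label{bar}
\|X_{\bar S}\bar e_t\|_\infty\leq b^{2^t}\ \ (t\geq0),\qquad |x^\top\bar e_t|\leq b^{2^t}\ \ (t\geq1),\qquad |x^\top\bar e_0|\leq C\tau.
\end{equation}

{\it Step 4: The shift.} We claim that
\begin{equation}\label{shift}
x^\top\bar e_0\geq c_1\tau\qquad\mbox{for }M=M^*,
\end{equation}
where $c_1>0$ depends only on $K$ and $\lambda$. Put $r_i=-\ell_i'(x_i^\top\beta_{[n-1]})=y_i|r_i|$. By (\ref{lin}) and Theorem~\ref{indup}, the remainder $\bar e_0-H_{\bar S}^{-1}X_M^\top r$ is $O(\tau)$. Applying (\ref{ind}) to the remainders for all subsets, as in Step 3, shows that its inner product with $x$ is $O(\delta\tau)$. Since $|x^\top\theta^*|\leq C\eta$, we have $x^\top H_{\bar S}^{-1}\theta\geq c$. Hence
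\[
x^\top\bar e_0\geq\frac{ch}{\sqrt n}\sum_{i\in M}|r_i|-\sum_{i\in M}|x^\top H_{\bar S}^{-1}x_i^\perp|-C\delta\tau.
\]
Given $x$, $M^*$ and the observations in $\bar S$, the vectors $x_i^\perp$, $i\in M$, are independent $N(0,(I-\theta\theta^\top)/n)$. So the second sum is $O_P(m/\sqrt n)=o_P(\tau)$. For the first sum, let $X_M^\perp$ have rows $(x_i^\perp)^\top$ and write
\[
X_M\beta_{[n-1]}=X_M^\perp\beta_{\bar S}+X_M^\perp\bar e_0+(\theta^\top\beta_{[n-1]})X_M\theta.
\]
The first term has conditionally independent normal entries with bounded variance, so its norm is at most $C\sqrt m$. The second has norm at most $C\sqrt m$ by (\ref{sc}). The third is $O_P(1)$, because $\theta$ is uniform on a sphere and independent of $\beta_{[n-1]}$. Thus $|x_i^\top\beta_{[n-1]}|\leq C$, and so $|r_i|\geq c$, for at least $m/8$ indices in $M$. This proves (\ref{shift}).

{\it Step 5: A scalar iteration.} For $M=M_k$, put
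\[
z=x^\top\beta_S,\quad s_t=x^\top e_t(M),\quad f_t=e_t(M)-\bar e_t,\quad d_t=\|f_t\|,\quad \pi_t={\rm dist}(f_t,\R v).
\]
We have $f_0=(\beta_{[n]}-\beta_{[n-1]})-(\beta_S-\beta_{\bar S})$. Using (\ref{dir}) for the empty set and for $M$, we obtain
\begin{gather}
f_0=-\{\phi'(z+s_0)-\phi'(z)\}v+O(\delta),\label{f0}\\
s_0+\kappa\{\phi'(z+s_0)-\phi'(z)\}=x^\top\bar e_0+O(\delta),\qquad z+\kappa\phi'(z)=x^\top\beta_{\bar S}+O(\delta).\label{s0}
\end{gather}
In (\ref{diff}), the term $i=n$ equals $q(z,s_t)x+O(b^{2^{t+1}})$. We bound the other terms by (\ref{wi}) and (\ref{bar}), using $\|a\|\leq C$ and $\|X_{\bar S}f_t\|_4^2\leq C(\eta d_t^2+\pi_t^2)$. As long as $d_t\leq\sqrt m$, (\ref{dir}) applies at $\beta=\beta_S+e_t(M)$ and gives
\begin{equation}\label{scalar}
f_{t+1}=Q_tv+O(\epsilon_t),\qquad s_{t+1}=\kappa Q_t+O(\epsilon_t),
\end{equation}
where
\[
Q_t=\frac{q(z,s_t)}{1+\kappa\phi''(z+s_t)},\qquad \epsilon_t=\delta|q(z,s_t)|+\pi_t^2+\eta d_t^2+b^{2^t}d_t+b^{2^{t+1}}.
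\]
The implied constants do not depend on $t$ or $k$.

{\it Step 6: Proof of (i).} Take $M=M^*$. Since $\phi'$ is increasing and Lipschitz, (\ref{bar})--(\ref{s0}) give $|s_0|\asymp\tau$, $d_0=O(\tau)$ and $\pi_0=o(\tau)$. On $\Omega_n$, if $\tau$ is small, they also give $1\leq z\leq C$ and $|s_0|\leq1/2$. The function $\phi'''$ has no zero on $[1/2,C+1/2]$, so $|q(z,s)|\asymp s^2$ for $|s|\leq1/2$. Since $b=o(\tau)$, induction in (\ref{scalar}) shows that, for each fixed $t$,
\[
|s_t|\leq1/2,\qquad |s_t|\asymp\tau^{2^t},\qquad d_t=O(\tau^{2^t}),\qquad \pi_t=o(\tau^{2^t}).
\]
Indeed, these bounds imply $\epsilon_t=o(\tau^{2^{t+1}})$, and the main term $\kappa|Q_t|\leq Cs_t^2$ keeps $|s_{t+1}|\leq|s_t|$ when $\tau$ is small. Finally, $\|e_t(M)\|\geq c|s_t|$.

{\it Step 7: Proof of (ii).} The matrix $H_{[n-1]}$ acts as $\lambda I$ on the null space of $X_{[n-1]}$, which has dimension at least $n/K$ and is independent of $x_n$. Hence $1/(2K\lambda)\leq\kappa\leq2K/\lambda$, that is,
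\[
5R\leq\kappa\leq20K^2R.
\]
Consider the numbers $x^\top\beta_{[n-1]\setminus M_k}$, $0\leq k<n$. On $\Omega_n$ the first one is positive. By (\ref{shift}), the last one is at most $R+4-c_1C_*/2$, which is below $-\kappa/2$ if $C_*$ is large. Consecutive numbers differ by $O(\delta)$. This follows from (\ref{sc}) and from (\ref{ind}), applied to all differences of minimizers that arise from deleting one more point. So we can choose $M=M_k$ with $x^\top\beta_{\bar S}=-\kappa/2+O(\delta)$. Since $\phi'(0)=-1/2$, (\ref{s0}) gives $z=O(\delta)$. By (\ref{dir}), $x^\top\beta_{[n]}\geq R+1-o(1)$. Therefore $s_0\geq R$.

For $|z|\leq1$, the function $q(z,s)=s\phi''(z+s)-\phi'(z+s)+\phi'(z)$ is bounded uniformly in $s$. By (\ref{f0}) and (\ref{scalar}), there are constants $C_3$ and $C_4$ such that, for large $n$,
\[
d_t\leq C_3,\qquad \pi_t\leq C_4b\qquad\mbox{for all }t\geq0.
\]
To see this, choose $C_3$ larger than $d_0$ and $\sup_s|q(z,s)|\,\|v\|+1$. The two bounds at time $t$ give $\epsilon_t\leq C(1+C_3^2)b+C_4^2b^2$. Since $b\to0$, they reproduce themselves at time $t+1$ if $C_4$ is large. In particular, $\sup_t\epsilon_t=o(1)$.

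Choose $\lambda_0$ so small that $R$ is large in terms of $K$. For $|s|\geq R$ and $z=o(1)$, we then have
\[
|q(z,s)|\geq\tfrac12-(1+R)e^{1-R}-o(1)\geq0.4,\qquad \kappa\phi''(z+s)\leq20K^2Re^{1-R}\leq\tfrac13.
\]
So $|s_t|\geq R$ implies $|s_{t+1}|\geq0.3\kappa-o(1)\geq R$. Hence $|s_t|\geq R$ for all $t$. $\Box$

\subsection{Proof of Corollary~\ref{count}}
Let $g\sim N(0,I)$. Gaussian noise is $\sigma g$. Laplace noise has the law of $\sigma\sqrt Wg$ with an independent $W\sim\chi^2_{p+1}$, because $\int_0^\infty w^{-1/2}e^{-u^2/(2w)-w/2}dw=\sqrt{2\pi}e^{-u}$ for $u\geq0$. Put $\tilde\sigma=\sigma$ in the first case and $\tilde\sigma=\sigma\sqrt n$ in the second.

The logistic loss is Lipschitz, so ${\rm GED}(M)\leq C(\|e_t(M)\|/\sqrt n+\tilde\sigma)$. Conversely, suppose that $\tilde\sigma$ is bounded away from zero along a subsequence. Given $x_0$ and $W$, the variable $x_0^\top\zeta$ is normal. So, given the data, $|x_0^\top(e_t(M)+\zeta)|\geq c$ with probability at least $1/2$, while $|x_0^\top\beta_S|\leq C$ with probability at least $3/4$. Since the loss is strictly monotone, the GED stays bounded away from zero. In view of (\ref{cert}), $t$ steps therefore suffice if and only if the largest error over the family is $o_P(1)$ for Gaussian noise, or $o_P(n^{-1/2})$ for Laplace noise.

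For one set, Theorems~\ref{indup} and~\ref{indlow} turn these two requirements into $2^t(1-\alpha)>1$ and $2^{t-1}(1-\alpha)>1$. The cases of equality are excluded because the lower bound has no logarithmic loss. This proves (i).

For all sets, Laplace noise and $\alpha<1/2$, Theorems~\ref{indlow}, \ref{arbup} and~\ref{arblow}(i) give the necessary and sufficient conditions $2^{t-1}(1-\alpha)>1$ and $2^t(1-2\alpha)>1$. The first is equivalent to $t\geq2$. If $\tau\to0$, then Theorem~\ref{gen} gives $\cE_1(m)=O_P(\tau)=o_P(1)$. If $\tau$ does not tend to zero, then Theorem~\ref{arblow}(i), applied along a subsequence, shows that $\cE_t(m)$ is not $o_P(1)$ for any fixed $t$. This proves (ii) and (iii). $\Box$

\end{document}
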